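\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\bbox{\hfill\quad\rule{4pt}{8pt}\bigbreak}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\Claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}

\title{Small 2-kernels from matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stable set in a digraph is a {\em 2-kernel} if every vertex can be reached from it in at most two steps.
Nguyen, Scott and Seymour proved that a split digraph with no source has a 2-kernel containing at most half of
its vertices, settling a case of a conjecture of Erd\H{o}s and Sz\'ekely.

We give a short, self-contained proof. The main step, valid in all digraphs, bounds the size of a pruned
2-kernel by building a matching from it and comparing this with a maximum matching.
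\end{abstract}

\section{Introduction}

Digraphs in this paper are finite, without loops or parallel edges, but two vertices may be joined in both
directions. Two vertices are {\em neighbours} if an edge joins them in at least one direction, and a set is
{\em stable} if no two of its members are neighbours. A set $X$ {\em $k$-covers} a vertex $v$ if some directed
path with at most $k$ edges (possibly none) runs from $X$ to $v$, and it $k$-covers a set if it $k$-covers each
member. A stable set that 2-covers all of $V(G)$ is a {\em 2-kernel}, or {\em quasi-kernel}, of $G$. We write
$|G|$ for $|V(G)|$, and call a vertex with no in-neighbour a {\em source}.

Chv\'atal and Lov\'asz~\cite{chvatal} showed that 2-kernels always exist. How small they can be made is the
subject of an open problem posed by P.~L.~Erd\H{o}s and L.~A.~Sz\'ekely in 1976 (see~\cite{survey}):

\begin{thm}\label{conj}
{\bf Conjecture:} If a digraph $G$ has no source, then some 2-kernel of $G$ has at most $|G|/2$ vertices.
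\end{thm}

A {\em split} of $G$ is a partition $(S,T)$ of $V(G)$, with either part possibly empty, such that $S$ is stable
and every two vertices of $T$ are neighbours. A digraph with a split is a {\em split digraph}.
Ai, Gerke, Gutin, Yeo and Zhou~\cite{ai} verified \ref{conj} when there is a split with no edge from $S$ to $T$.
For general split digraphs, Langlois, Meunier, Rizzi, Vialette and Zhou~\cite{langlois} obtained the bound
$2|G|/3$, and then Nguyen, Scott and Seymour~\cite{nss} obtained the conjectured one:

\begin{thm}\label{main}
If $G$ is a split digraph with no source, then some 2-kernel of $G$ has at most $|G|/2$ vertices.
\end{thm}

Our purpose is to give a simpler proof of \ref{main}, and of the slightly stronger form \cite[2.1]{nss}, which
permits a source in $T$. (Directed cycles of length two are excluded in~\cite{nss}, but we have no need to
exclude them.)

We know of two earlier proofs. The original one studies a smallest counterexample by means of a weighted
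auxiliary digraph, with two main cases and a separate argument for equality. The second is due to Ai, Gutin, Liu
and Meng~\cite{transfer}, and works more generally when $S$ induces an acyclic digraph. It starts from another
theorem of Nguyen, Scott and Seymour~\cite[3.2]{nss}, proved by induction, which supplies a 2-kernel that
1-covers half of any given vertex-weighting. It converts this to a small 2-kernel using a maximum stable set, a
decomposition by alternating paths, and a count that distinguishes matching edges by their direction.

We keep the plan of~\cite{transfer}: choose an in-neighbour for each vertex missed by a matching, find a
2-kernel that 1-covers half of these choices, and prune it without changing its set of out-neighbours. (The
pruning is credited there to~\cite{kostochka,variable}.) What is new is the count, in section~\ref{sec:match}.
If we use a maximum matching of the whole digraph, then one comparison of two matchings replaces the maximum
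stable set, the decomposition and the distinction by direction. In section~\ref{sec:split} we construct the
2-kernel to be pruned directly, with no induction. The ingredients of that step all occur in~\cite{nss}: a
vertex of $T$ taken with its non-neighbours, nested in-neighbourhoods, and averaging over pairs. No earlier
result is assumed.

\section{Matchings}\label{sec:match}

For $X\subseteq V(G)$, let $N^+(X)$ be the set of vertices with an in-neighbour in $X$, and let
$N^+[X]=X\cup N^+(X)$, the set of vertices that $X$ 1-covers. A {\em matching} is a set of edges no two of which
share an end; their directions are irrelevant. The following holds whether or not $G$ is split.

\begin{thm}\label{prune}
Let $M$ be a matching of maximum size in a digraph $G$, and let $J$ be the set of vertices incident with no edge
of $M$. Let $L$ be a 2-kernel, and let $U$ be the set of vertices with no in-neighbour in $N^+[L]$. Then there is
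a 2-kernel $K\subseteq L$ with $|K|\le |M|+|U\cap J|$.
\end{thm}
\Proof
Let $N=N^+(L)$, and choose a 2-kernel $K\subseteq L$, minimal subject to $N^+(K)=N$.

\Claim{1}{For each $x\in K\setminus U$, there exists $x'\in N$ whose only in-neighbour in $K$ is $x$.}
Otherwise $N^+(K\setminus\{x\})=N$, and so $K\setminus\{x\}$ 2-covers $N^+[N]$. The set $N^+[N]$ contains every
vertex outside $K$, since $K$ is a 2-kernel. It also contains $x$, because $x$ has an in-neighbour in
$N^+[L]=L\cup N$ and $L$ is stable. Hence $K\setminus\{x\}$ is a 2-kernel, contrary to the minimality of $K$.
So (1) holds.

\medskip

Give each $x\in K\setminus (U\cap J)$ a {\em partner}: the vertex $x'$ if $x\notin U$, and the vertex matched to
$x$ by $M$ if $x\in U$. Partners lie outside $K$, since $K$ is stable. Partners of the first kind are distinct
by (1), and those of the second kind are distinct since $M$ is a matching. No partner is of both kinds, because
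a vertex $x'$ has no neighbour in $K\cap U$: it has no in-neighbour there by (1), and no out-neighbour there
since $x'\in N$.

Thus, joining these vertices to their partners gives a matching of size $|K\setminus (U\cap J)|$. This is at
most $|M|$, and \ref{prune} follows.~\bbox

\section{Split digraphs}\label{sec:split}

Since $|G|=2|M|+|J|$ in \ref{prune}, we need a 2-kernel $L$ for which $U$ contains at most half of $J$. We will
find it in the following family.

\begin{thm}\label{family}
In a split digraph, one can assign a 2-kernel $L_v$ to each vertex $v$ so that for all vertices $u,v$, equal or
not, either $L_u$ 1-covers $v$ or $L_v$ 1-covers $u$.
\end{thm}
\Proof
Let $(S,T)$ be a split. Write $N^-[v]$ for the set consisting of $v$ and its in-neighbours. A set $X$ 1-covers
$v$ exactly when $X$ meets $N^-[v]$, and 2-covers $v$ exactly when $N^+[X]$ meets $N^-[v]$.

Call $v$ {\em extreme} if no set $N^-[w]$ is a proper subset of $N^-[v]$. For each vertex $v$ there is an extreme
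vertex $v^*$ with $N^-[v^*]\subseteq N^-[v]$, and any set that 1-covers or 2-covers $v^*$ does the same for $v$.
So it suffices to define $L_v$, and check the conclusion, for extreme vertices; for the others we then put
$L_v=L_{v^*}$.

For each extreme $t\in T$, let $L_t$ consist of $t$ and all its non-neighbours.

\Claim{1}{$L_t$ 1-covers every vertex that is not an in-neighbour of $t$, and $L_t$ is a 2-kernel.}
The first assertion is immediate, and $L_t$ is stable because $L_t\setminus\{t\}\subseteq S$. If $L_t$ failed to
2-cover some $w$, it would 1-cover no member of $N^-[w]$, giving $N^-[w]\subseteq N^-[t]\setminus\{t\}$. This is
impossible since $t$ is extreme. So (1) holds.

\Claim{2}{Some 2-kernel $R$ 1-covers $N^+[S]$.}
If $S$ is a 2-kernel, take $R=S$. If not, $S$ fails to 2-cover some $w$, and hence fails to 2-cover $t=w^*$. Then
$t\in T$, and no in-neighbour of $t$ lies in $N^+[S]$, so by (1) we can take $R=L_t$. So (2) holds.

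\medskip

Put $L_s=R$ for each extreme $s\in S$. Now for every extreme $v$, in $S$ or in $T$, the set $L_v$ 1-covers all
out-neighbours of $v$. Let $u,v$ be extreme. If both are in $S$, then $L_u=R$ 1-covers $v$. Otherwise we may
assume by symmetry that $u\in T$. By (1), either $L_u$ 1-covers $v$, or $u$ is an out-neighbour of $v$, and in
the second case $L_v$ 1-covers $u$. This completes the proof of \ref{family}.~\bbox

It remains to combine the two lemmas. The statement below includes both \ref{main} and \cite[2.1]{nss}, since in
neither of them can $G$ have exactly one vertex.

\begin{thm}\label{strong}
Suppose that $|G|\ne 1$, and that $G$ has a split $(S,T)$ with no source of $G$ in $S$. Then some 2-kernel of $G$
has at most $|G|/2$ vertices.
\end{thm}
\Proof
We may assume that $|G|\ge 2$. If some $t\in T$ is a source, then $\{t\}$ 1-covers $T$; and every vertex of $S$
has an in-neighbour in $T$, so $\{t\}$ is the desired 2-kernel. Thus we may choose an in-neighbour $p(x)$ of each
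vertex $x$.

Let $M,J$ be as in \ref{prune}, and let $L_v\;(v\in V(G))$ be as in \ref{family}. Call an ordered pair
$(x,y)\in J\times J$ {\em good} if $L_{p(x)}$ 1-covers $p(y)$. For all $x,y\in J$, one of $(x,y),(y,x)$ is good,
so there are at least $|J|^2/2$ good pairs. By averaging over $x$, some 2-kernel $L$ 1-covers $p(y)$ for at least
$|J|/2$ vertices $y\in J$. (If $J=\emptyset$, any $L_v$ will do.) None of these vertices $y$ belongs to the set
$U$ of \ref{prune}, and so there is a 2-kernel $K$ with
$$|K|\le |M|+|J|/2=|G|/2.$$
This completes the proof of \ref{strong}.~\bbox

The split was needed only to find $L$, so \ref{prune} also shortens the general reduction in~\cite{transfer}.
Let $G$ be any digraph with no source, let $0<\theta\le 1/2$, and suppose that for every weighting of $V(G)$ by
non-negative integers, some 2-kernel 1-covers at least a fraction $\theta$ of the total weight. With $M,J,p$ as
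above, give each vertex $v$ the weight $|\{y\in J:p(y)=v\}|$. Then \ref{prune} yields a 2-kernel of size at most
$$|M|+(1-\theta)|J|\le (1-\theta)|G|.$$
This is the bound in terms of $|G|$ proved in~\cite{transfer}, where there is also a finer bound involving the
size of a maximum stable set.

\end{document}
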